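\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bdiv}{\mathbin{\mathrm{div}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Carry-less Linear Hashing is Polynomially Bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hash function $h(x)=((ax+b)\bmod \pi)\bmod \mu$, where the keys, the seeds and the moduli are polynomials over $\F_2$. For a table of size $n$ we construct one set of $n$ keys on which the longest chain has length $n^{\Omega(1)}$ for every choice of $a,b,\pi$ and $\mu$. The same set defeats carry-less multiply-shift and Toeplitz hashing. More generally, among hash functions computed by $r=O(\log n/\log\log n)$ carry-less additions, multiplications by constants and divisions by constants, the best achievable length of the longest chain is $n^{\Theta(1/r)}$. The results hold over every fixed finite field.
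\end{abstract}

\section{Introduction}

Fix a prime power $q$, and let $V_u$ be the space of polynomials in $\F_q[t]$ of degree less than $u$. Our subject is the hash function $h:V_u\to V_m$ given by
\begin{equation}\label{eq:h}
h(x)=((ax+b)\bmod \pi)\bmod \mu ,
\end{equation}
where $\mu$ has degree $m$, so that the table has size $n=q^m$. Usually $\pi$ is irreducible of degree at least $u$, and $a,b$ are uniformly random residues modulo $\pi$. This is the linear hash function of Carter and Wegman \cite{CW} with $\Z$ replaced by $\F_q[t]$. For $q=2$ it is obtained by dropping the carries from binary arithmetic. Given a set $X\subseteq V_u$ of $n$ keys, the length of the longest chain, also called the maximum load, is
\[
M(h,X)=\max_{y\in V_m}\abs{\set{x\in X : h(x)=y}} .
\]
Pairwise independence bounds its expectation by $O(\sqrt n)$, while a fully random function gives $\Theta(\log n/\log\log n)$. The basic question is whether multiplying and truncating gives polynomial or subpolynomial load in the worst case.

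Theorem~\ref{thm:lower} shows that the load is polynomial. For $u\ge 2m$ there is a set $X$ of $n$ keys with
\[
M(h,X)\ge n^{\Omega(1)}\qquad\text{for every } a,b,\pi,\mu .
\]
The same set works for the carry-less version $(ax\bmod t^w)\bdiv t^{w-m}$ of multiply-shift \cite{DHKP}. It works for multiplication by any Toeplitz matrix \cite{MNT}, which is the map $(ax\bdiv t^{u-1})\bmod t^m$, and for any cyclic redundancy check $t^mx\bmod\mu$. Adding $n^{1+\varepsilon}$ arbitrary keys, for a small constant $\varepsilon>0$, leaves a chain that is polynomially longer than the average. So these families also need an entropy loss of $\Omega(m)$ to be close to uniform in the $\ell_\infty$ sense.

Using several rounds does not remove the problem. Theorem~\ref{thm:lower} gives load $n^{\Omega(1/r)}$ for every function built from additions, multiplications by constants and $r$ truncations. Theorem~\ref{thm:upper} shows that $r$ such operations suffice for load $n^{O(1/r)}$ when $u=2m$ and $r=O(\log n/\log\log n)$. In particular, polylogarithmic load costs $\Theta(\log n/\log\log n)$ operations in this model.

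We do not settle the problem over the integers. Our construction uses the additivity of the Frobenius map, for which we know no substitute in $\Z$. It does show that a subpolynomial bound for integer linear hashing cannot be proved by an argument that also works in $\F_q[t]$. Our exponent is small, $2^{-20}$ for \eqref{eq:h} with $q=2$, and we have not optimised it.

\subsection{Related work}

For $((ax+b)\bmod p)\bmod n$ and for multiply-shift over the integers, Knudsen \cite{Knudsen} bounded the expected load by $O((n\log n)^{1/3})$. Konyagin, Ruzsa and Schlag \cite{KRS} had obtained the same exponent for real multipliers. Bakshi, Conway, Koml\'os, Kuszmaul and Westover \cite{BCKKW} proved the lower bound $\exp(\Omega(\log n/\log\log n))$ for the modular family, and they report that Zamir found it independently. They also show that a subpolynomial upper bound would imply the Kakeya conjecture for upper Minkowski dimension.

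A uniformly random matrix over $\F_2$ has expected load $O(\log n\log\log n)$ by Alon et al.\ \cite{ADMPT}, and optimal expected load by Jaber, Kumar and Zuckerman \cite{JKZ}. Dhar and Dvir \cite{DD} proved $\ell_\infty$ guarantees for it with entropy loss $O(\log m)$, and raised the question for other universal families. Our Theorem~\ref{thm:upper} is a short consequence of their work. Alon et al.\ also gave polynomial lower bounds, for maps that are linear over a field with $n$ elements. The map \eqref{eq:h} need not be linear over any field larger than $\F_q$. Outside our model, Meka et al.\ \cite{MRRR} obtain optimal load with $O((\log\log n)^2)$ word operations.

We follow \cite{BCKKW} in deriving a long chain from a small set that contains progressions with many different steps. Their set is due to Green and Ruzsa \cite{GR}. As in the standard Kakeya sets over finite fields (see \cite{SS}), a progression with step $d$ starts at $d^2$, and this saves a factor of about two at each prime. Neither $\Z$ nor $\F_q[t]$ has enough small primes for these savings to multiply to a power of $n$.

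Our contribution is a way to create the missing primes. We find large spaces of polynomials that admit linearly many multiplicative evaluation maps into one fixed finite field. Geometrically, we take a curve $C$ with many points and a group $G$ with $C/G=\mathbb P^1$. The surface $(C\times C)/G$ also has many points, and the graphs of powers of Frobenius give rational curves on it; see \cite{Church} for such curves on product-quotient surfaces. We restrict functions on the surface to one of these curves. The curves $C$ come from Stichtenoth \cite{Sti06}, and the restriction is injective by an argument from Bombieri's version of Stepanov's method \cite{Bombieri}. Curves with many points were used to diagonalise multiplication by Chudnovsky and Chudnovsky \cite{CC}. The idea of seeking a power saving in a tower of global fields was suggested by the recent counterexamples to the unit distance and sum-product conjectures \cite{OpenAI,BSSZ}.

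\section{Preliminaries}

Throughout, $p$ is the characteristic of $\F_q$. Dimensions are over $\F_q$ unless another field is named. For $\pi\ne0$ we write $x\bdiv\pi$ and $x\bmod\pi$ for the quotient and the remainder. Both are $\F_q$-linear in $x$.

A \emph{program} is a sequence of registers holding elements of $\F_q[t]$. The first register holds the key and the last holds the hash value. Every register after the first is obtained from earlier registers $y,y'$ by one of the \emph{instructions}
\[
y+y',\qquad y+a,\qquad ay,\qquad y\bmod\pi,\qquad y\bdiv\pi .
\]
The constants $a$ and $\pi$ may differ between instructions and may depend on the seed in any way. We call the last two instructions \emph{divisions}. They include shifts and truncations. Each hash function displayed in the introduction uses at most two divisions.

Let $h:V_u\to V_m$ be affine with linear part $A$. The \emph{shift rank} of $h$ is
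\[
\dim\set{A(tx) : x\in V_{u-1},\ A(x)=0}.
\]
It is at most the displacement rank of $A$, that is, the least rank of $x\mapsto A(tx)-B(A(x))$ over linear maps $B$.

\begin{lemma}\label{lem:program}
A function $h:V_u\to V_m$ computed by a program with at most $r$ divisions is affine and has shift rank at most $r$.
\end{lemma}

\begin{proof}
Each register is an affine function of the key. Let $A_i$ be the linear part of register $i$. To a division of register $i$ by $\pi$ we associate the linear form that sends $x$ to the coefficient of $t^{\deg\pi-1}$ in $A_i(x)\bmod\pi$. If this form vanishes at $x$, then $y=A_i(x)$ satisfies
\[
(ty)\bmod\pi=t(y\bmod\pi),\qquad (ty)\bdiv\pi=t(y\bdiv\pi).
\]
So if all these forms vanish at $x$, induction gives $A_i(tx)=tA_i(x)$ for every $i$. Hence $x\mapsto A(tx)$ vanishes on a subspace of codimension at most $r$ in $V_{u-1}\cap\ker A$.
\end{proof}

We use the Riemann--Roch theorem and the Hurwitz formula for function fields, as presented in \cite{Sti09}. The following lemma is a theorem of Stichtenoth, adapted to the base field $\F_q$ and to all degrees that are powers of $p$.

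\begin{lemma}\label{lem:tower}
Let $j$ and $N$ be powers of $p$, and put $\ell=q^j$ and $K=\F_{\ell^2}$. There is a Galois extension $F$ of $\F_q(t)$ with the following properties:
\begin{itemize}
\item[1.] The full constant field of $F$ is $K$, and $[F:K(t)]=N$.
\item[2.] The genus of $F$ is at most $N$.
\item[3.] For every $\alpha\in\F_\ell^*$, the place $t=\alpha$ of $K(t)$ splits completely in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_{i-1}$ in an algebraic closure of $K(t)$ with $x_0^\ell+x_0=t$ and
\begin{equation}\label{eq:tower}
x_{k+1}^\ell+x_{k+1}=\frac{x_k^\ell}{x_k^{\ell-1}+1}\qquad(0\le k<i-1).
\end{equation}
Let $E$ be the Galois closure of $K(x_0,\dots,x_{i-1})$ over $K(t^{\ell-1})$. The following facts are in \cite[Theorem 1.7 and Section 2]{Sti06}, where $t$ is called $w$. The field $K(x_0,\dots,x_{i-1})$ has degree $\ell^i$ over $K(t)$. The field $E$ has full constant field $K$, the degree $[E:K(t)]$ is a power of $p$, and the genus satisfies $g(E)\le[E:K(t)]$. The place $t^{\ell-1}=1$ of $K(t^{\ell-1})$ splits completely in $E$. We take $i$ so large that $\ell^i\ge N$.

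Consider the system formed by \eqref{eq:tower} and $(x_0^\ell+x_0)^{\ell-1}=t^{\ell-1}$. It has at most $(\ell-1)\ell^i$ solutions, and this is the degree of $K(x_0,\dots,x_{i-1})$ over $K(t^{\ell-1})$. So its solutions are exactly the conjugates of $(x_0,\dots,x_{i-1})$, and their coordinates generate $E$ over $K$. The system is defined over $\F_q(t)$, so $E$ is Galois over $\F_q(t)$.

Let $G_0=\Gal(E/\F_q(t))$ and $\Gamma_0=\Gal(E/K(t))$. Then $\Gamma_0$ is a $p$-group and $G_0/\Gamma_0$ is cyclic of order $2j$. Hence $G_0$ has a normal $p$-subgroup of index at most $2$. Take a chief series of $G_0$ through $\Gamma_0$. Each factor below $\Gamma_0$ is an irreducible representation of $G_0$ over $\F_p$. A normal $p$-subgroup acts trivially on such a representation, so the factor has order $p$. Thus $\Gamma_0$ has a subgroup of index $N$ that is normal in $G_0$. Its fixed field $F$ is Galois over $\F_q(t)$ and has properties 1 and 3. Finally, the Hurwitz formula gives $g(F)-1\le(g(E)-1)/[E:F]<N$.
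\end{proof}

\section{Main Result}

The lower bound, Theorem~\ref{thm:lower}, rests on the construction in Lemma~\ref{lem:technical}. The lemma provides a progression $\set{\psi(d)+sd : s\in S\setminus\set0}$ for each step $d$ in a space $D$, in such a way that the progressions overlap heavily. The essential point is that $\dim S$, $\dim D$, the degrees and the logarithm of the saving are all linear in $N$.

\begin{lemma}\label{lem:technical}
There is an integer $\ell$ depending only on $q$, with $\ell=256$ for $q=2$, such that the following holds for every power $N$ of $p$. Put $H=3\ell N+3$. There are subspaces $S\subseteq V_{H+1}$ and $D\subseteq V_{\ell^2N}$ with $\dim S=N$ and $\dim D>H$, and a map $\psi:D\to D$, such that every nonzero $s\in S$ satisfies
\begin{equation}\label{eq:saving}
\abs{\set{\psi(d)+sd : d\in D}}\le q^{-(H+N+1)/2}\abs{D}.
\end{equation}
\end{lemma}

\begin{proof}
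Let $j$ be a large power of $p$, to be fixed at the end independently of $N$. Take $\ell$, $K$ and $F$ from Lemma~\ref{lem:tower}, and put $Q=\ell N$, which is a power of $p$. For $T\subseteq\F_\ell^*$ let $\Omega(T)$ be the set of places of $F$ above the points of $T$. It consists of $\abs{T}N$ places, all with residue field $K$. Write $\Omega=\Omega(\F_\ell^*)$.

The pole divisor $(t)_\infty$ of $t$ in $F$ has degree $N$. For $e\ge0$ let $L_e$ be the Riemann--Roch space of $e(t)_\infty$, and let $L'_e=\set{f^Q : f\in L_e}$. The map $f\mapsto f^Q$ is additive and permutes $K$, so $L_e'$ is also a vector space over $K$. Both $L_e$ and $L'_e$ have the following two properties.
\begin{itemize}
\item[(i)] A nonzero element vanishes at no more than $eN$ places of $\Omega$.
\item[(ii)] If $\abs T\le e-2$, then evaluation maps the space onto $K^{\Omega(T)}$.
\end{itemize}
For $L_e$, property (i) holds even when zeros are counted with multiplicity. Property (ii) follows from Riemann--Roch, because $e(t)_\infty-\sum_{P\in\Omega(T)}P$ has degree at least $2N>2g(F)-2$. Both properties pass to $L'_e$ since $f^Q(P)=f(P)^Q$.

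\medskip\noindent\emph{Evaluation at pairs of places.}
From now on $e\le\ell-2$. Let $U_e\subseteq F$ be the $K$-span of the products $f\varphi$ with $f\in L_e$ and $\varphi\in L_e'$. We claim that multiplication
\[
L_e\otimes_KL'_e\longrightarrow U_e
\]
is an isomorphism. Fix $P\in\Omega$. Since $P$ has residue field $K$, the space $L_e$ has a basis $(f_i)$ whose valuations $v_P(f_i)$ are distinct. They lie between $0$ and $eN<Q$. The valuation of a nonzero element of $L_e'$ is a multiple of $Q$. So if the $\varphi_i\in L_e'$ are not all zero, the nonzero terms of $\sum_if_i\varphi_i$ have distinct valuations, and the sum is nonzero. This proves the claim.

For $z=\sum_if_i\varphi_i\in U_e$, with any $f_i\in L_e$ and $\varphi_i\in L'_e$, we may therefore define
\[
\hat z:\Omega^2\to K,\qquad \hat z(P,P')=\sum_if_i(P)\,\varphi_i(P').
\]
This does not depend on the representation of $z$, nor on $e$, as the spaces increase with $e$. If $z\in U_e$, $z'\in U_{e'}$ and $e+e'\le\ell-2$, then multiplying out the two representations gives
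\begin{equation}\label{eq:mult}
zz'\in U_{e+e'}\qquad\text{and}\qquad\widehat{zz'}=\hat z\,\hat z' .
\end{equation}

If $z\in U_e$ is nonzero and $\abs T>e$, then
\begin{equation}\label{eq:support}
\abs{\set{\omega\in\Omega(T)^2 : \hat z(\omega)\ne0}}\ge(\abs T-e)^2N^2 .
\end{equation}
To see this, write $z$ with the $f_i$ linearly independent and $\varphi_1\neq0$. By (i) there are at least $(\abs T-e)N$ places $P'\in\Omega(T)$ with $\varphi_1(P')\ne0$. For each of them $\sum_i\varphi_i(P')f_i$ is a nonzero element of $L_e$, and we apply (i) again.

\medskip\noindent\emph{Descent to $\F_q[t]$.}
Let $G=\Gal(F/\F_q(t))$ and $\Gamma=\Gal(F/K(t))$, so that $\abs G=2jN$. The group $G$ preserves $L_e$, $L_e'$ and $U_e$. It acts diagonally on $\Omega^2$. Since $(\gamma f)(\gamma P)=\gamma(f(P))$, we have
\begin{equation}\label{eq:equivariant}
\widehat{\gamma z}(\gamma\omega)=\gamma(\hat z(\omega))\qquad(\gamma\in G,\ \omega\in\Omega^2).
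\end{equation}
Let $R_e=U_e\cap\F_q(t)$ be the space of $G$-invariant elements of $U_e$. As $U_e\subseteq L_{e(Q+1)}$, it consists of polynomials of degree at most $e(Q+1)$. In particular
\begin{equation}\label{eq:degrees}
R_3\subseteq V_{H+1}\qquad\text{and}\qquad R_{\ell-2}\subseteq V_{\ell^2N}.
\end{equation}

Call $T\subseteq \F_\ell^*$ \emph{closed} if it is invariant under $\alpha\mapsto\alpha^q$. Then $G$ preserves $\Omega(T)^2$, and we choose one representative $\omega$ from each orbit. The group $\Gamma$ acts freely on $\Omega$, because the places below split completely. So the stabiliser $G_\omega$ meets $\Gamma$ trivially and acts faithfully on $K$. Its fixed field $K_\omega\subseteq K$ has dimension $2j/\abs{G_\omega}=\abs{G\omega}/N$. Summing over the representatives, we see that the algebra
\[
\A(T)=\prod_\omega K_\omega
\]
has dimension $\abs{\Omega(T)}^2/N=\abs T^2N$.

By \eqref{eq:equivariant}, the rule $\ev_T(z)=(\hat z(\omega))_\omega$ defines an $\F_q$-linear map $R_e\to\A(T)$. These maps are multiplicative in the sense of \eqref{eq:mult}. We need three facts about them.
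\begin{itemize}
\item[(a)] If $z\in R_e$ is nonzero and $\abs T>e$, then $\ev_T(z)$ has at least $(\abs T-e)^2N/(2j)$ nonzero coordinates.
\item[(b)] $\dim R_{\ell-2}\le(\ell-1)^2N$.
\item[(c)] If $\abs T\le e-2$, then $\ev_T$ maps $R_e$ onto $\A(T)$.
\end{itemize}
For (a), note that by \eqref{eq:equivariant} the support of $\hat z$ is a union of orbits. Each orbit has at most $2jN$ elements, so (a) follows from \eqref{eq:support}. Taking $T=\F_\ell^*$ in (a) shows that $R_{\ell-2}$ embeds in $\A(\F_\ell^*)$, which gives (b).

For (c), let $(y_\omega)_\omega\in\A(T)$. Choose $\eta_\omega\in K$ whose trace to $K_\omega$ is $y_\omega$. By (ii), applied to both tensor factors, every function $\Omega(T)^2\to K$ is the restriction of some $\hat z$ with $z\in U_e$. Choose $z$ so that $\hat z$ equals $\eta_\omega$ at each representative $\omega$ and vanishes on the rest of $\Omega(T)^2$. Then $z^*=\sum_{\gamma\in G}\gamma z$ lies in $R_e$, and
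\[
\widehat{z^*}(\omega)=\sum_{\gamma\in G}\gamma\big(\hat z(\gamma^{-1}\omega)\big)=\sum_{\gamma\in G_\omega}\gamma(\eta_\omega)=y_\omega .
\]

\medskip\noindent\emph{The construction.}
Fact (c) with $e=3$ and $T=\set1$ gives $\dim R_3\ge N$. Let $S$ be any $N$-dimensional subspace of $R_3$.

The orbits of $\alpha\mapsto\alpha^q$ on $\F_\ell^*$ have at most $j$ elements. Removing them one at a time, we find a closed set $T$ whose size $\tau$ satisfies
\[
\ell-6-j\le\tau\le\ell-7 .
\]
By (c) there is a subspace $D\subseteq R_{\ell-5}$ that $\ev_T$ maps isomorphically onto $\A(T)$. Thus $\dim D=\tau^2N$. Define $\psi(d)$ to be the element of $D$ with
\[
\ev_T(\psi(d))=\ev_T(d)^2 .
\]
By \eqref{eq:degrees}, the spaces $S$ and $D$ satisfy the stated degree bounds.

Now fix a nonzero $s\in S$. By \eqref{eq:mult}, the polynomial $\psi(d)+sd$ lies in $R_{\ell-2}$, and its image under $\ev_T$ has coordinates
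\[
\hat d(\omega)^2+\hat s(\omega)\,\hat d(\omega).
\]
If $\hat s(\omega)\ne0$, then $y\mapsto y^2+\hat s(\omega)y$ takes exactly $\abs{K_\omega}/2$ values on $K_\omega$ when $p=2$, and $(\abs{K_\omega}+1)/2$ values when $p$ is odd. This is at most $\beta\abs{K_\omega}$, where $\beta=1/2$ for $p=2$ and $\beta=2/3$ otherwise. By (a), there are at least $(\tau-3)^2N/(2j)$ such coordinates. So as $d$ varies, $\ev_T(\psi(d)+sd)$ takes at most $\beta^{(\tau-3)^2N/(2j)}\abs D$ values. By (b) and (c), the kernel of $\ev_T$ on $R_{\ell-2}$ has dimension at most $((\ell-1)^2-\tau^2)N$. Therefore
\[
\abs{\set{\psi(d)+sd : d\in D}}\le q^{-\lambda N}\abs D,
\]
where
\[
\lambda=\frac{(\tau-3)^2}{2j}\log_q\frac1\beta-\big((\ell-1)^2-\tau^2\big).
\]

The lemma follows if $\lambda\ge(3\ell+5)/2$ and $\tau^2>3\ell+3$. Neither condition involves $N$. The first term of $\lambda$ has order $\ell^2/j$, the second is at most $2(j+5)\ell$, and $\ell=q^j$. So both conditions hold when $j$ is large enough.

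For $q=2$ we take $j=8$ and $\ell=256$. We obtain $T$ by removing the two primitive third and the four primitive fifth roots of unity from $\F_{256}^*$. Then $\tau=249$, so $\tau^2>3\ell+3$, and
\[
\lambda=\frac{246^2}{16}-(255^2-249^2)=758.25>386.5=\frac{3\ell+5}{2}.\qedhere
\]
\end{proof}

We can now prove the lower bound. By Lemma~\ref{lem:program}, it applies to all programs with at most $r$ divisions. The case $r=2$ covers \eqref{eq:h}, carry-less multiply-shift and Toeplitz hashing.

\begin{theorem}\label{thm:lower}
For every prime power $q$ there is a constant $c>0$, which can be taken to be $2^{-19}$ for $q=2$, with the following property. Let $m,r,u$ be integers with $1\le r\le cm$ and $u\ge2m$, and let $n=q^m$. There is a set $X\subseteq V_{2m}$ of $n$ keys such that every affine map $h:V_u\to V_m$ of shift rank at most $r$ satisfies
\[
M(h,X)\ge n^{c/r}.
\]
\end{theorem}

\begin{proof}
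Take $\ell$ from Lemma~\ref{lem:technical} and put $c=1/(4p\ell^2)$. Let $N$ be the largest power of $p$ with $2r\ell^2N\le m$. Since $m/(2r\ell^2)\ge2p$, this exists, and
\begin{equation}\label{eq:N}
N\ge2,\qquad N>\frac{m}{2pr\ell^2}=\frac{2cm}{r}.
\end{equation}
Let $H,S,D,\psi$ be given by the lemma. Put
\[
W=\ell^2N,\qquad k=m+rH+1-2r\dim D .
\]
Then $k>0$, because $2r\dim D\le2rW\le m$.

We place $2r$ copies of $D$ side by side and pad them with $k$ free coefficients. That is, $D^*$ is the space of polynomials
\[
d=\sum_{i=0}^{2r-1}t^{iW}d_i+t^{2rW}d_*\qquad(d_i\in D,\ d_*\in V_k).
\]
This representation is unique, so $\dim D^*=m+rH+1$. Put $\psi^*(d)=\sum_it^{iW}\psi(d_i)$ and
\[
X_0=\set{\psi^*(d)+sd : d\in D^*,\ s\in S\setminus\set0}.
\]
For a fixed nonzero $s\in S$ we have
\[
\psi^*(d)+sd=\sum_{i=0}^{2r-1}t^{iW}\big(\psi(d_i)+sd_i\big)+t^{2rW}sd_* .
\]
By \eqref{eq:saving}, this takes at most $q^{-r(H+N+1)}\abs{D^*}\le q^{m-N}$ values. There are fewer than $q^N$ choices of $s$, so $\abs{X_0}<n$. Moreover, $\dim D>H$ gives
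\[
2rW+k+H=m+2rW+(r+1)H+1-2r\dim D\le2m .
\]
Hence $D^*\subseteq V_{2m-H}$ and $X_0\subseteq V_{2m}$. Let $X$ be any set of $n$ keys in $V_{2m}$ that contains $X_0$.

Let $h$ be affine of shift rank at most $r$, with linear part $A$. For $0\le i\le H$ put
\[
D_i=\set{d\in D^* : A(d)=A(td)=\dots=A(t^id)=0}.
\]
Clearly $\dim D_0\ge\dim D^*-m=rH+1$. If $i<H$ and $d\in D_i$, then $t^id$ lies in $V_{u-1}\cap\ker A$. By the definition of shift rank, the map $d\mapsto A(t^{i+1}d)$ therefore has rank at most $r$ on $D_i$. Thus $\dim D_{i+1}\ge\dim D_i-r$, and $D_H$ contains some $d\ne0$.

Every $s\in S$ has degree at most $H$, so $A(sd)=0$. The $q^N-1$ keys $\psi^*(d)+sd$ with $s\in S\setminus\set0$ are distinct, belong to $X$, and all hash to $h(\psi^*(d))$. By \eqref{eq:N},
\[
M(h,X)\ge q^N-1\ge q^{N/2}\ge n^{c/r}.\qedhere
\]
\end{proof}

The last theorem shows that the dependence on $r$ is right, even if we count all instructions and not only the divisions.

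\begin{theorem}\label{thm:upper}
Let $m\ge\max\set{q,640000}$, let $n=q^m$, and let $k$ be an integer with $13\le k\le m/\log_qm$. There is a random linear map $h:V_{2m}\to V_m$, computed by a program with at most $10k$ instructions on polynomials of degree $O(m)$, such that every set $X\subseteq V_{2m}$ of $n$ keys satisfies
\[
\Pr\big[M(h,X)\le2n^{12/k}\big]\ge0.99 .
\]
\end{theorem}

\begin{proof}
We use the following case of a theorem of Dhar and Dvir \cite[Theorem 2.1]{DD}. Let $J$ be a finite field with $\abs J\ge640000k$. Let $X\subseteq J^k$ satisfy $\abs J^\rho<\abs X\le\abs J^{\rho+1}$ for an integer $4\le\rho\le k-1$. Then for at least $99\%$ of the surjective $J$-linear maps $J^k\to J^{\rho-3}$, every fibre contains at most $2\abs X/\abs J^{\rho-3}$ elements of $X$.

Put $w=\lceil2m/k\rceil\le3m/k$, and let $J=\F_q[t]/(\pi)$ with $\pi$ irreducible of degree $w$. Then $\abs J\ge m^2\ge640000k$. Put $\rho=\lceil m/w\rceil-1$. Since $4<k/3\le m/w\le k/2$, we have $4\le\rho\le k-1$, and also $\abs J^\rho<n\le\abs J^{\rho+1}$.

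Write a key as $x=\sum_{i<k}t^{wi}x_i$ with $x_i\in V_w$, and view it as an element of $J^k$. Let $(a_{ji})$ be the matrix of a uniformly random surjective map $J^k\to J^{\rho-3}$, with entries represented in $V_w$. Define
\[
h(x)=\sum_{j<\rho-3}t^{wj}y_j,\qquad y_j=\Big(\sum_{i<k}a_{ji}x_i\Big)\bmod\pi .
\]
Then $h(x)\in V_m$, and with probability at least $0.99$ we have $M(h,X)\le2\abs J^4\le2n^{12/k}$.

To evaluate $h$, first compute
\[
x'=\sum_{i<k}t^{2wi}\big((x\bdiv t^{wi})\bmod t^w\big)
\]
with at most $4k$ instructions. With the constants $a_j'=\sum_{i<k}a_{ji}t^{2w(k-1-i)}$ we have
\[
y_j=\big(\big(a_j'x'\bdiv t^{2w(k-1)}\big)\bmod t^{2w}\big)\bmod\pi ,
\]
because each product $a_{ji}x_{i'}$ has degree less than $2w$. So each of the fewer than $k$ terms $t^{wj}y_j$ is computed and added with six instructions.
\end{proof}

\end{document}
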